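\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\da}{{A\!\Join^f\!\!J}}
\newcommand{\sss}{{\rm Spec}}
\newcommand{\hgt}{{\rm ht}}

\swapnumbers
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\textsc{Example}}
\newtheorem{oss}[thm]{\textsc{Remark}}

\title{A short proof of the dimension bound for an amalgamated algebra along an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\da$ be the amalgamated algebra attached to a ring homomorphism $f:A\to B$ and an ideal $J$ of $B$. We give a short proof, from the definitions, of the upper bound for its Krull dimension due to D'Anna, Finocchiaro and Fontana. The proof uses neither the structure theorem for the spectrum of a pullback nor the lifting of adjacent prime ideals. The same count also gives an exact formula for $\dim(\da)$.
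\end{abstract}

\section{Introduction}

Let $f:A\to B$ be a homomorphism of nonzero commutative rings with unity. Each ideal $J$ of $B$ determines the \emph{amalgamated algebra}
$$
\da:=\{(a,b)\in A\times B\mid b-f(a)\in J\}.
$$
D'Anna, Finocchiaro and Fontana introduced this ring in \cite{dff1}. Its special cases include the rings $A+XB[X]$, $A+XB[\![X]\!]$ and $D+M$. In \cite[Theorem 4.9]{dff2} they proved that, if $\da$ is finite dimensional, then
$$
\dim(\da)\le\max\bigl\{\dim(A),\ \dim(A/f^{-1}(J))+\min\{\dim(B),\,1+\dim(U)\}\bigr\},
$$
where $U:=\sss(B)\setminus V(J)$. An earlier result of this type is due to Cahen \cite{c}: if $I$ is a nonzero ideal of a domain $T$, and $D$ is a subring of $T$ with $D\cap I=(0)$, then $\dim(D+I)\le\dim(D)+\dim(T)$. (We quote this statement from the survey \cite[Section 3]{k}.)

The proof in \cite{dff2} rests on two auxiliary results. The first describes $\sss(\da)$ \cite[Proposition 2.6]{dff2} and is deduced from Fontana's theorem on pullbacks \cite[Theorem 1.4]{f}. It splits a longest chain of primes into a lower part, coming from $B$, and an upper part, coming from $A$. The second \cite[Proposition 2.7]{dff2} lifts the first prime of the upper part to $B$ as well. For this, one applies Zorn's lemma to an auxiliary family of ideals, checks that a maximal member is prime, and identifies its contraction by using that consecutive members of the chain are adjacent.

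The point of this note is that the second result can be avoided altogether. If $Q$ is the prime of $B$ at the top of the lower part, the count only requires that $Q$ is not maximal. This can be read off from the ideal $f^{-1}(Q+J)$, which also bounds the length of the upper part. What is needed of the first result then follows from two identities.

Section 2 contains the notation and these identities. In Section 3 we prove the bound (Theorem \ref{main}) and then refine it to an equality (Proposition \ref{exact}). References serve only for attribution and comparison. The outside facts used in the proofs are the correspondence of prime ideals under a surjective homomorphism and the existence of a maximal ideal containing a given proper ideal.

\section{Preliminaries}

We keep the notation above and set $R:=\da$. Dimensions may be infinite. The empty space and the zero ring have dimension $-1$, and $\dim(U)$ is the supremum of the lengths of the chains of primes in $U$.

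The projection $p:R\to A$ is surjective, with kernel $J_0:=\{0\}\times J$. For an ideal $Q$ of $B$, let $\overline Q:=\{(a,b)\in R\mid b\in Q\}$ be its contraction to $R$. Then
\begin{equation}\label{image}
p(\overline Q)=f^{-1}(Q+J),
\end{equation}
since both sides consist of those $a\in A$ such that $b-f(a)\in J$ for some $b\in Q$.

The next lemma is an explicit form of the classical lifting of primes that do not contain the conductor of a pullback (cf.\ \cite[Theorem 1.4]{f}).

\begin{lem}\label{lift}
Let $j\in J$ and let $H$ be a prime ideal of $R$ with $(0,j)\notin H$. Then $Q:=\{b\in B\mid (0,jb)\in H\}$ belongs to $U$, and $\overline Q=H$.
\end{lem}

\noindent\textsc{Proof}. The set $Q$ is an additive subgroup of $B$ not containing $1$. For $b,c\in B$, the identity $(0,j)(0,jbc)=(0,jb)(0,jc)$ shows that $bc\in Q$ if and only if $b\in Q$ or $c\in Q$. Hence $Q$ is a prime ideal. For $(a,b)\in R$, the identity $(0,j)(a,b)=(0,jb)$ shows that $(a,b)\in H$ if and only if $b\in Q$. Thus $\overline Q=H$. In particular $j\notin Q$, so $Q\in U$.\hfill$\Box$

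\section{Krull dimension of $\da$}

Set $d:=\dim(A/f^{-1}(J))$ if $J\ne B$. In the degenerate case $J=B$, set $d:=0$ (see Remark \ref{conv}).

\begin{thm}\label{main}
{\rm (cf.\ \cite[Theorem 4.9]{dff2})} For every $f:A\to B$ and every ideal $J$ of $B$,
\begin{align*}
\dim(\da)&\le\max\bigl\{\dim(A),\ d+\min\{\dim(B),\,1+\dim(U)\}\bigr\}\\
&\le\min\bigl\{\dim(A)+\dim(U)+1,\ \max\{\dim(A),\,d+\dim(B)\}\bigr\}.
\end{align*}
\end{thm}

\noindent\textsc{Proof}. Put $m:=\min\{\dim(B),\,1+\dim(U)\}$, and let $H_0\subsetneq\dots\subsetneq H_n$ be any chain of primes of $R$. If $J_0\subseteq H_0$, then $n\le\dim(R/J_0)=\dim(A)$.

Otherwise, let $t$ be the largest index with $J_0\nsubseteq H_t$, and choose $(0,j)\in J_0\setminus H_t$. Lemma \ref{lift}, applied to $H_0,\dots,H_t$ with this same $j$, gives primes $Q_0\subseteq\dots\subseteq Q_t$ in $U$. They are distinct because $\overline{Q_i}=H_i$, so $t\le\dim(U)$. If $t=n$, then $n\le\dim(U)\le m\le d+m$. If $t<n$, then (\ref{image}) gives
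\begin{equation}\label{top}
f^{-1}(Q_t+J)=p(H_t)\subseteq p(H_{t+1})\subsetneq\dots\subsetneq p(H_n),
\end{equation}
where $p(H_{t+1}),\dots,p(H_n)$ are distinct primes of $A$ because $J_0\subseteq H_{t+1}$. The ideal on the left contains $f^{-1}(J)$, so $n-t-1\le d$. It is also proper, so $Q_t\subsetneq Q_t+J\subsetneq B$. Thus $Q_t$ is not maximal, and $t+1\le\dim(B)$. Altogether, $n=(n-t-1)+(t+1)\le d+m$.

The second inequality follows from $d\le\dim(A)$, $0\le m\le 1+\dim(U)$ and $m\le\dim(B)$.\hfill$\Box$

\begin{oss}\label{conv}
(a) When $J=B$, the ring $A/f^{-1}(J)$ is zero, and the bound would fail with $d=-1$. For instance, if $A$ is a field and $J=B=A[X]$, then $R=A\times A[X]$ has dimension $1$, while the bound would be $0$. So \cite[Theorem 4.9]{dff2} must be read either with $J\neq B$ or with $d=0$ in this case. Theorem \ref{main} covers both readings.

(b) The proof applies to every chain, whether or not it can be refined. For this reason the hypothesis $\dim(R)<\infty$ of \cite{dff2} plays no role.
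\end{oss}

This completes the proof of the bound. If we keep the ideal $f^{-1}(Q_t+J)$ in (\ref{top}), instead of comparing it with $f^{-1}(J)$, the count becomes exact. This ideal already occurs in \cite[Proposition 4.4]{dff2} and in the description of the minimal primes of $R$ in \cite[Section 2]{dff3}. Its role in deciding inclusions between primes of $R$ is recorded by Azimi \cite{az}. For domains $D+I$, a related formula for the height of $I$ is reported in \cite[Section 3]{k}.

\begin{prop}\label{exact}
For $Q\in U$, set
$$
\ell(Q):=\hgt_B(Q)+1+\dim\bigl(A/f^{-1}(Q+J)\bigr).
$$
Then $\dim(\da)=\sup\bigl(\{\dim(A)\}\cup\{\ell(Q)\mid Q\in U\}\bigr)$.
\end{prop}

\noindent\textsc{Proof}. Take a chain as in the proof of Theorem \ref{main}. If $J_0\subseteq H_0$, then $n\le\dim(A)$. Otherwise $t\le\hgt_B(Q_t)$ and $n-t\le1+\dim(A/f^{-1}(Q_t+J))$. The latter inequality is trivial for $t=n$ and follows from (\ref{top}) for $t<n$. Hence $n\le\ell(Q_t)$.

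Conversely, $\dim(A)\le\dim(R)$ because $p$ is surjective. Let $Q\in U$ and choose $j\in J\setminus Q$. Let $Q_0\subsetneq\dots\subsetneq Q_t=Q$ be primes of $B$, and let $P_1\subsetneq\dots\subsetneq P_s$ be $s\ge0$ primes of $A$ containing $f^{-1}(Q+J)$. By (\ref{image}),
$$
\overline{Q_0}\subseteq\dots\subseteq\overline{Q_t}\subseteq p^{-1}(P_1)\subseteq\dots\subseteq p^{-1}(P_s)
$$
is a chain of primes of $R$. All its inclusions are strict. Indeed, if $b\in Q_{i+1}\setminus Q_i$, then $(0,jb)\in\overline{Q_{i+1}}\setminus\overline{Q_i}$; if $s\geq1$, then $(0,j)\in p^{-1}(P_1)\setminus\overline{Q_t}$; and the $p^{-1}(P_i)$ are distinct because $p$ is surjective. So $t+s\le\dim(R)$. Taking the supremum over both chains gives $\ell(Q)\le\dim(R)$.\hfill$\Box$

\begin{oss}
Let $\delta$ be the supremum of the heights of those $Q\in U$ with $f^{-1}(Q+J)=(0)$, and let $\delta:=-1$ if there are none. For such a prime, $\ell(Q)=\hgt_B(Q)+1+\dim(A)$, while $\ell(Q)\ge\hgt_B(Q)$ for every $Q\in U$. Thus Proposition \ref{exact} also contains the lower bound of \cite[Proposition 4.4(3)]{dff2}:
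$$
\max\{\dim(U),\ \dim(A)+1+\delta\}\le\dim(\da).
$$
\end{oss}

We close with a classical ring that shows the difference between the two proofs of Theorem \ref{main}.

\begin{ex}
Let $f$ be the inclusion of $A:=\mathbb Z$ in $B:=\mathbb Q[X]$, and let $J:=XB$, so that $R\cong\mathbb Z+X\mathbb Q[X]$. We have $\ell((0))=2$. Every other $Q\in U$ has height one and satisfies $Q+J=B$, so $\ell(Q)=1$. Hence $\dim(R)=2$, and the bound $\max\{1,\,1+\min\{1,2\}\}$ is attained.

The chain $(0)\subsetneq2\mathbb Z+X\mathbb Q[X]$ does not lift to $B$, since $2$ is a unit of $B$. So adjacency cannot be dropped from the lifting result \cite[Proposition 2.7]{dff2}. The argument of Theorem \ref{main} applies to this chain as it stands: it gives $Q_0=(0)$, and (\ref{top}) shows that $Q_0$ is not maximal.
\end{ex}

\end{document}
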